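\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}

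\begin{document}
\title{Cohen-Macaulay secant varieties of canonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $k$-th secant variety of a general canonical curve of genus $g\geq 6(2k+p+1)^2$ has a normal Cohen-Macaulay coordinate ring of regularity $3k$, and that the resolution of its ideal starts in degree $k+1$ and is linear for $p$ steps.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, embedded by the complete linear series of a line bundle $L$. Let $\Sigma_k$ be the closure of the union of the linear spans of $k$ points of $C$, so that $\Sigma_1=C$. (In \cite{ENP,SV} the index is smaller by one.) Many authors have asked whether the classical theorems on the normality and the syzygies of $C$ have counterparts for $\Sigma_k$, see \cite{BH,ENP,ENP2,SV,Ullery} and, for varieties of higher dimension, \cite{CLPS}.

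For line bundles of large degree the answer is yes. Ein, Niu and Park \cite{ENP,ENP2} proved that for $\deg L\geq 2g+2k-1+p$ the coordinate ring of $\Sigma_k$ is normal and Cohen-Macaulay and has the property $N_{k+1,p}$. The latter means that its Betti numbers $\beta_{ij}$ vanish for $1\leq i\leq p$ and $j\neq i+k$. This settled conjectures of Sidman and Vermeire \cite{SV} and of Ullery, and it extends the theorem of Green \cite{Green} for $k=1$.

The other classical case is the canonical embedding, and it lies outside this range. For $k=1$ one has the theorems of Noether and Petri, and Voisin \cite{Voisin1,Voisin2} proved that a general canonical curve of genus $g\geq 2p+3$ has the property $N_{2,p}$. For $k=2$, Ullery \cite{Ullery} proved that the variety $\Sigma_2$ is normal when $C$ has Clifford index at least $3$. Information on the cubics containing $\Sigma_2$ comes from the vanishing of $H^1(\mathcal{I}_C^2(3))$, studied by Wahl \cite{Wahl} and by Arbarello, Bruno and Sernesi \cite{ABS}. As far as we know, projective normality, the Cohen-Macaulay property and the degrees of the equations have remained open for all $k\geq 2$, and even the normality of $\Sigma_k$ for $k\geq 3$.

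Here we answer these questions for every $k$, when $C$ is general and its genus is at least an explicit quadratic function of $k$. We do not expect the bound to be sharp, and we do not characterize the individual curves for which the conclusions hold. Ullery's hypothesis is not enough: in genus $7$ her normal varieties are not projectively normal, see Remark \ref{seven}.

As in the work of Green and Voisin, syzygies are translated into the cohomology of a product of copies of $C$. We need the cohomology of the canonical bundle of $C^n$ twisted by the ideal of all the diagonals. In Section \ref{nodes} we degenerate $C$ to a nodal curve and bound the number of sections by taking leading coefficients at the nodes, in the manner of the Horace method \cite{Hirschowitz}. The bound turns out to be the smallest value allowed by the Euler characteristic, and in Section \ref{diagonals} this determines all the cohomology groups. In Section \ref{ring} we pass to the coordinate ring by means of two exact sequences that compare $\Sigma_k$ with its projection from a point of $C$.

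The higher cohomology does not vanish, because the canonical bundle is special. This is visible in the result: the regularity is $3k$, while it is $2k$ for curves of positive genus and large degree \cite{ENP}. The main statement is the following.

\begin{Theorem}\label{main}
Let $k\geq 1$ and $p\geq 0$, and let $C\subset\PP^{g-1}$ be a general canonical curve of genus
$$g\geq 6(2k+p+1)^2.$$
Let $R_k$ be the homogeneous coordinate ring of $\Sigma_k$. Then:
\begin{enumerate}
\item $R_k$ is a normal domain;
\item $R_k$ is Cohen-Macaulay of dimension $2k$, with $a$-invariant $k$ and Castelnuovo-Mumford regularity $3k$;
\item $\beta_{ij}(R_k)=0$ for $1\leq i\leq p$ and $j\neq i+k$. In particular, for $p\geq 1$ the ideal of $\Sigma_k$ is generated by forms of degree $k+1$.
\end{enumerate}
\end{Theorem}

\section{Generalities}\label{general}

We write $\omega$ for the canonical bundle of $C$ and call the isomorphism $H^1(C,\omega)\cong\CC$ the trace. Let $C_j$ be the $j$-th symmetric product, $\sigma:C_{j-1}\times C\to C_j$ the addition map, $\Xi\subset C_j\times C$ the universal divisor and $\pi:C_j\times C\to C_j$ the projection. For a line bundle $L$ on $C$ set
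$$E_j=E_j(L)=\pi_*(L|_\Xi),\qquad K_j=\pi_*L(-\Xi),\qquad \cO(-\delta)=\det E_j(\cO_C),$$
and let $T_j(L)$ be the line bundle on $C_j$ of symmetric sections of $L^{\boxtimes j}$. The next theorem lists standard facts, for which we refer to \cite{ACGH} and \cite[Section 3]{ENP}.

\begin{Theorem}\label{basic}
\begin{enumerate}
\item One has $\det E_j(L)=T_j(L)(-\delta)$ and $\omega_{C_j}=T_j(\omega)(-\delta)$, and $\cO(-2\delta)$ is the ideal of the locus of non-reduced divisors. For $x\in C$ the bundle $T_j(\cO(x))=\cO(x+C_{j-1})$ is ample. Moreover $H^q(C_j,T_j(L))=S^{j-q}H^0(L)\otimes\wedge^qH^1(L)$.
\item On $C^n$ let $f_i$ be the class of a fiber of the $i$-th projection and let $\theta$ be the pullback of the theta divisor under the sum map. Then the sum of the diagonals $\Delta_{ij}$, $i<j$, has class $(g+n-1)\sum f_i-\theta$, and $\theta^n/n!$ has degree $g(g-1)\cdots(g-n+1)$.
\item A general curve of genus $g$ has gonality $\lfloor (g+3)/2\rfloor$.
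\end{enumerate}
\end{Theorem}

Set $V=H^0(L)$ and $S=\Sym V$, with irrelevant ideal $\mm$. For the rest of this section assume that $V$ generates $E_j$, so that $K_j$ is the kernel of $V\otimes\cO\to E_j$. Following \cite{Bertram,ENP} we consider
$$X_j=X_j(L)=\Spec\Sym E_j\subset C_j\times V^*,\qquad B_j(L)=H^0(X_j,\cO)=\bigoplus_{d\geq 0}H^0(C_j,S^dE_j).$$
A point of $X_j$ is a pair $(\eta,\lambda)$ with $\eta\in C_j$ and $\lambda\in H^0(L|_\eta)^*$. The image of $X_j$ in $V^*$ is the affine cone over $\Sigma_j$. Hence the coordinate ring of $\Sigma_j$ is the image of $S$ in the normal domain $B_j(L)$. We set $X_0=\{0\}$.

Bundles on $C_j$ are pulled back to $X_j$ without change of notation. For a line bundle $\cA$ on $C_j$, the complex $R\Gamma(X_j,\cA)$ of graded $S$-modules has finitely generated cohomology. For such a complex we set $\Tor_i(\cM)=H^{-i}(\cM\otimes^{L}_S\CC)$. The Koszul complex gives, see \cite[Theorem 5.1.2]{Weyman},
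\begin{equation}\label{tor}
\Tor_i\big(R\Gamma(X_j,\cA)\big)_d=H^{d-i}(C_j,\wedge^dK_j\otimes\cA).
\end{equation}

For $j\geq 1$, restriction from a divisor to a subdivisor gives a surjection $\sigma^*E_j\to E_{j-1}$, and hence a map $\rho:X_{j-1}\times C\to X_j$ over $V^*$. Let $Z$ be its image. For $L$ of large degree the next lemma is contained in \cite{Bertram,ENP}. We give a proof that does not depend on the degree.

\begin{Lemma}\label{resultant}
The set $Z$ is a divisor, its ideal is $T_j(L)(-2\delta)$ generated in degree $j$, and the pair $(X_j,Z)$ is log canonical.
\end{Lemma}

\begin{proof}
A point $(\eta,\lambda)$ lies in $Z$ if and only if $\lambda$ vanishes on a non-zero submodule of $L|_\eta$, that is, if and only if the pairing $(u,v)\mapsto\lambda(uv)$ between $\cO_\eta$ and $L|_\eta$ is degenerate. The determinant of this pairing is a section of degree $j$ of $T_j(L)^{-1}(2\delta)$. It suffices to show that its divisor is log canonical, because it is then reduced.

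In a local coordinate $z$, the divisor $\eta$ is given by a monic polynomial $f$ of degree $j$, and $\lambda(v)$ is the sum of the residues of $vh\,dz/f$ for a unique polynomial $h$ of degree $<j$. Up to sign the determinant is the resultant $\Res(f,h)=\prod_{f(a)=0}h(a)$. We show by induction on $j$ that the resultant defines a log canonical divisor.

Near a non-zero polynomial of degree $i<j$ we can write $h=uh_1$, with $h_1$ monic of degree $i$ and $u$ close to a non-zero constant, and $(u,h_1)$ are local analytic coordinates. Up to a unit, $\Res(f,h)$ equals $\Res(h_1,f\bmod h_1)$, and the map $(f,h)\mapsto(h_1,f\bmod h_1)$ is smooth. So by induction the divisor is log canonical where $h\neq 0$. Now blow up the locus $h=0$, which has codimension $j$. The resultant is homogeneous of degree $j$ in $h$. Hence the exceptional divisor has discrepancy $-1$, and the new pair is locally the product of $(\mathbb{A}^1,0)$ with a log canonical pair.
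\end{proof}

\begin{Lemma}\label{nadel}
For $x\in C$, $d\geq 0$ and $q>0$ one has $H^q\big(C_j,S^dE_j\otimes T_j(\omega(x))\big)=0$.
\end{Lemma}

\begin{proof}
For $d=0$ see Theorem \ref{basic}(1). Let $d\geq 1$, let $H$ be the hyperplane class of $\PP=\PP(E_j)$, and let $\bar Z\subset\PP$ be the divisor defined by $Z$. By Lemma \ref{resultant} the pair $(\PP,\bar Z)$ is log canonical and $\omega_\PP(\bar Z)=T_j(\omega)$. So the group in question is $H^q(\PP,\omega_\PP(\bar Z+A))$ with $A=dH+T_j(\cO(x))$. The class $A$ is ample, since $\PP$ embeds in $\PP(V)\times C_j$. For small $\epsilon>0$ the class $A+\epsilon\bar Z$ is still ample and the multiplier ideal of $(1-\epsilon)\bar Z$ is trivial. Nadel's vanishing theorem \cite[Theorem 9.4.8]{Lazarsfeld} gives the assertion.
\end{proof}

\begin{Remark}\label{seven}
Let $C$ have genus $7$ and Clifford index $3$, and let $L=\omega$. Then $X_2$ is birational onto its image, so $B_2(\omega)$ is the normalization of $R_2$. We claim that $h^0(S^4E_2)\geq 219$. Since $\dim S_4=210$, it follows that $R_2$ is not normal.

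The bundle $E_2$ is the cotangent bundle of $C_2$, with $c_1^2=114$ and $c_2=66$. Riemann-Roch gives $\chi(S^4E_2)=75+10c_1^2-20c_2=-105$. The divisor $\bar Z\cong C\times C$ gives an exact sequence
$$0\to S^2E_2\otimes T_2(\omega)(-2\delta)\to S^4E_2\to\sigma_*(\omega^4\boxtimes\cO)\to 0.$$
The second cohomology of the left term is dual to $H^0(S^2E_2^*(\delta))\subset S^2V^*\otimes H^0(\cO(\delta))=0$. Hence $h^2(S^4E_2)=0$. Finally, pulling back to $X_1\times X_1$ and taking a K\"unneth component gives an $S$-linear map
$$H^1(X_2,\cO)\to B_1(\omega)\otimes\big(H^1(\cO_C)\oplus H^1(\omega)\big).$$
Its image contains $1\otimes H^1(\cO_C)$ and $1\otimes H^1(\omega)$, so it is surjective by Noether's theorem. In degree $4$ this yields $h^1(S^4E_2)\geq 42\cdot 7+30=324$, and the claim follows.
\end{Remark}

\section{The leading coefficients at the nodes}\label{nodes}

From now on $C$ is a very general curve, equipped with a very general sequence of points. A point or a divisor is called \emph{generic} if it is supported on this sequence. The moduli spaces of pointed curves are irreducible, so each of the countably many upper semicontinuous dimensions that occur below takes its minimal value.

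A \emph{pattern} is a family $D=(D_i)_{i\in I}$ of generic divisors, indexed by a finite set $I$ of integers. We write $D\setminus T$ for the pattern obtained by deleting the indices in $T$. We write $D+\zeta$ if the divisor $\zeta$ is added to all entries, and $D+\zeta_{[i]}$ if it is added to the $i$-th entry only. On $C^I$ we consider
$$\cL(D)=\Big(\mathop{\boxtimes}_{i\in I}\omega(D_i)\Big)\Big(-\sum_{i<j}\Delta_{ij}\Big),\qquad F(D)=H^0(C^I,\cL(D)).$$
The dimension of $F(D)$ depends only on $g$ and on the coefficients of the $D_i$, and we denote it by $f_g(D)$. Setting the $i$-th variable equal to a point $x$ gives an exact sequence
\begin{equation}\label{restrict}
0\to\cL(D-x_{[i]})\to\cL(D)\to\cL((D\setminus i)-x)\to 0.
\end{equation}
By Theorem \ref{basic}(2) and Riemann-Roch, the Euler characteristic of $\cL(D)$ is
$$\chi_g(D)=\int e^{\theta}\prod_{i\in I}\big(1+(\deg D_i-|I|)f_i\big)=\sum_{A\subset I}g(g-1)\cdots(g-|A|+1)\prod_{i\in I\setminus A}(\deg D_i-|I|).$$
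For a set $J$, which will consist of the indices where $\omega(D_i)$ is special, we define the \emph{expected dimension}
$$e_g(J,D)=\sum_{T\subset J\cap I}\chi_g(D\setminus T).$$
It depends only on the degrees of the $D_i$. When indices are deleted from $I$, we tacitly delete them from $J$ as well.

Let $a_1,b_1,\dots,a_m,b_m$ be distinct generic points outside the supports of the $D_i$. For a sequence $\bA=(A_1,\dots,A_m)$ of disjoint, possibly empty, subsets of $I$ with union $\cup\bA$, let $D^\bA$ be the pattern on $I\setminus\cup\bA$ given by
$$D^\bA_j=D_j-\sum_{r=1}^m\big(|A_r|\,b_r+\epsilon_{jr}\,a_r\big),$$
where $\epsilon_{jr}=1$ if $A_r$ contains an element larger than $j$, and $\epsilon_{jr}=0$ otherwise. Note that $\deg D_j^\bA\geq\deg D_j-2\,|{\cup\bA}|$.

The bound on $f_g(D)$ requires four lemmas. The first one is purely numerical.

\begin{Lemma}\label{numbers}
One has:
\begin{enumerate}
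\item $e_g(J,D)=e_g(J,D-x_{[i]})+e_g(J,(D\setminus i)-x)$ for $i\in I$;
\item $e_g(J,D)=e_g(J\setminus i,D)+e_g(J,D\setminus i)$ for $i\in J$;
\item $e_{g+m}(J,D)=\sum_{\bA}e_g(J,D^\bA)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) follows from \eqref{restrict} and part (2) from the definition. For (3) it suffices to treat $m=1$. The formula for $\chi_g$ gives
$$e_{g+1}(J,D)=e_g(J,D)+\sum_{i\in I}e_g(J,(D\setminus i)-x).$$
To the $i$-th summand apply (1) once at each index $j<i$. Each time either the $j$-th degree drops by one, or $j$ is deleted and all other degrees drop by one. The result is the sum of the $e_g(J,D^{(A)})$ over all sets $A$ with largest element $i$.
\end{proof}

Let $\Omega$ be the space of rational differentials on $C$. We regard an element of $\Omega^{\otimes I}$ as a differential in variables indexed by $I$, and we let $\Phi(I)$ be the space of those that vanish on all diagonals. Thus $F(D)=\Phi(I)\cap\bigotimes H^0(\omega(D_i))$. Applying a linear form on $\Omega$ in the $i$-th variable maps $\Phi(I)$ to $\Phi(I\setminus i)$.

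Let $Y$ be the nodal curve of arithmetic genus $g+m$ obtained by identifying $a_r$ with $b_r$ for all $r$, and set
$$F_Y(D)=\Phi(I)\cap\bigotimes_{i\in I}H^0(Y,\omega_Y(D_i)).$$
In each variable, its elements have at most simple poles at $a_r$ and $b_r$, with opposite residues. In a one-parameter smoothing of the pointed curve $Y$, the tensors that vanish on the diagonals form a saturated submodule, whose reduction lies in $F_Y(D)$. Therefore
\begin{equation}\label{semi}
f_{g+m}(D)\leq\dim F_Y(D).
\end{equation}

We first look at a single node $a\sim b$, with a local coordinate $z$ at $b$. (For the ideal of the diagonals near a node see also \cite{Ran}.) For $\phi\in F_Y(D)$ and $A=\{i_1,\dots,i_s\}\subset I$, let $\phi_A\in\Phi(I\setminus A)$ be obtained from $\phi$ by taking the coefficient of $z^{-1}dz$ in the variable $i_1$, of $z^0dz$ in the variable $i_2$, and so on, up to $z^{s-2}dz$ in the variable $i_s$.

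\begin{Lemma}\label{local}
Up to sign, $\phi_A$ does not depend on the order of $A$. For $j\in I\setminus A$ it has the following properties in the variable $j$.
\begin{enumerate}
\item It has order at least $s-1$ at $b$, and the coefficient of $z^{s-1}dz$ is $\pm\phi_{A\cup j}$.
\item If $A=\emptyset$, its residue at $a$ is $-\phi_{\{j\}}$. If $A\neq\emptyset$, it is regular at $a$.
\item If $\phi_{(A\setminus i)\cup j}=0$ for some $i\in A$, then it vanishes at $a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Expand $\phi$ at $b$ in $t$ of the variables as $h(z_1,\dots,z_t)\prod dz_l/z_l$. The power series $h$ vanishes on the diagonals, so it is divisible by the Vandermonde determinant. Hence it has no terms of degree less than $\binom t2$, and its part of degree $\binom t2$ is a multiple of the Vandermonde determinant. For $t=s$ this gives the first assertion, and for $t=s+1$ it gives (1).

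The first part of (2) is the residue condition. Let $i\in A$ and put $i$ first in the order. By the residue condition, $\phi_A=\pm\Lambda(\res^{(i)}_a\phi)$, where $\res_a^{(i)}$ is the residue in the variable $i$ and $\Lambda$ takes coefficients in the variables of $A\setminus i$. Now use the expansion above at the point $a$, in the variables $i$ and $j$. It shows that $\res_a^{(i)}\phi$ is regular at $a$ in the variable $j$, and that its value there is minus the value of $\res_a^{(j)}\phi$ at $a$ in the variable $i$. Since $\Lambda(\res^{(j)}_a\phi)=\pm\phi_{(A\setminus i)\cup j}$, this proves (2) and (3).
\end{proof}

In the next two lemmas $I=\{1,\dots,n\}$, and $G\subset F_Y(D)$ is the subspace of the elements that are regular at all $a_r$ and $b_r$ in the variables $1,\dots,n-1$.

\begin{Lemma}\label{filtration}
One has
$$\dim F_Y(D)\leq\sum_{\bA}f_g(D^\bA)\qquad\text{and}\qquad\dim F_Y(D)\leq\dim G+\sum_{\cup\bA\not\subset\{n\}}f_g(D^\bA).$$
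\end{Lemma}

\begin{proof}
Let $\phi_\bA$ be obtained from $\phi$ by applying the operation $\phi\mapsto\phi_{A_r}$ at the $r$-th node, for every $r$. Define the weight of $\bA$ as $\sum_{i\in\cup\bA}(n+1-i)$, and let $F_w$ consist of the $\phi\in F_Y(D)$ with $\phi_\bA=0$ for all $\bA$ of weight larger than $w$.

The weight increases if an index $j\notin\cup\bA$ is added to some $A_r$, or replaces a larger element of $A_r$. Applying Lemma \ref{local} at each node, we see that $\phi_\bA\in F(D^\bA)$ whenever $\phi\in F_w$ and $\bA$ has weight $w$. Hence $F_w/F_{w-1}$ embeds in the direct sum of the $F(D^\bA)$ with $\bA$ of weight $w$. Since $F_{-1}=0$, the first inequality follows. The second follows because $F_1\subset G$ and because $\bA$ has weight at most $1$ exactly when $\cup\bA\subset\{n\}$.
\end{proof}

To bound $G$ we let the points $b_r$ collide. Let $b$ be a further generic point, let $P=a_1+\dots+a_m$, and set
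\begin{align*}
D^*&=(D_1-b,\ \dots,\ D_{n-1}-b,\ D_n+P+b),\\
D^{(j)}&=(D_1-2b,\ \dots,\ D_{j-1}-2b,\ D_{j+1}-b,\ \dots,\ D_{n-1}-b,\ D_n)\qquad(1\leq j<n).
\end{align*}

\begin{Lemma}\label{collision}
One has $\dim G\leq f_g(D^*)+\sum_{j<n}f_g(D^{(j)})$. Moreover, if $n\in J$, then
$$e_g(J\setminus n,D^*)+\sum_{j<n}e_g(J,D^{(j)})=\sum_{\cup\bA\subset\{n\}}e_g(J,D^\bA).$$
\end{Lemma}

\begin{proof}
Let the $b_r=b_r(t)$ be distinct for $t\neq0$ and tend to $b$ for $t\to 0$. By semicontinuity, $\dim G$ is at most the dimension of the limit $G_0$ of the corresponding spaces $G_t$. Let $\phi_t\in G_t$ be a family with limit $\phi_0$, and let $\psi_r(t)$ be its residue at $a_r$ in the variable $n$. In this variable the polar part of $\phi_t$ near $b$ is
$$-\sum_r\psi_r(t)\,\frac{dz}{z-b_r(t)}.$$
The $\psi_r(t)$ have limits, so $\phi_0$ has at most a simple pole at $b$. Also $-\psi_r(t)$ is the residue of $\phi_t$ at $b_r(t)$, so it vanishes at $b_r(t)$ in each of its variables. Thus $G_0\subset F(D+(P+b)_{[n]})$, and the residues at the $a_r$ of an element of $G_0$ vanish at $b$ in each of the variables $1,\dots,n-1$.

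Now filter $G_0$ by setting the variables $1,\dots,n-1$ equal to $b$, one after the other. Suppose that $\phi\in G_0$ vanishes at $b$ in the variables $1,\dots,j-1$. By \eqref{restrict}, its value at $b$ in the variable $j$ lies in $F(D^{(j)}+P_{[n]})$. By the condition on the residues this value has no poles along $P$, so it lies in $F(D^{(j)})$. The last step of the filtration lies in $F(D^*)$. This proves the inequality.

Set $D'=D\setminus n$ and $D^\circ=D^*-P_{[n]}$. We apply Lemma \ref{numbers}(1) to $D+b_{[n]}$ in two ways, at the index $n$ and at the indices $1,\dots,n-1$, and obtain
$$e_g(J,D)+e_g(J,D'-b)=e_g(J,D^\circ)+\sum_{j<n}e_g(J,D^{(j)}).$$
By Lemma \ref{numbers}(2) and (1),
\begin{align*}
e_g(J,D^\circ)&=e_g(J\setminus n,D^\circ)+e_g(J,D'-b),\\
e_g(J\setminus n,D^*)&=e_g(J\setminus n,D^\circ)+m\,e_g(J,D'-2b).
\end{align*}
So the left side of the asserted identity is $e_g(J,D)+m\,e_g(J,D'-2b)$, and this equals the right side.
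\end{proof}

Let $m\geq 1$ and $J\subset I$. We call $(J,D)$ \emph{$m$-admissible} if
\begin{align*}
\deg D_i&\geq 2|I|+|J|-1 &&\text{for } i\in I\setminus J,\\
\deg D_i&\geq 2|I|+|J|-3-m\ \text{ and }\ D_i\leq 0&&\text{for } i\in J.
\end{align*}
Here $D_i\leq 0$ means that $-D_i$ is effective. Admissibility is preserved if we delete $t$ indices and subtract effective divisors of degree at most $2t$ from the other entries. We call $|I|+|J|$ the \emph{size} of $(J,D)$.

\begin{Proposition}\label{upper}
If $(J,D)$ is $m$-admissible and $g\geq(|I|+|J|)\,m$, then $f_g(D)\leq e_g(J,D)$.
\end{Proposition}

\begin{proof}
We distinguish two cases.

\smallskip
\noindent{\sf Case 1:} $J=\emptyset$.

We use a rational curve with $g$ nodes. If $D^\bA$ has $n'\geq1$ entries, their degrees are at least $2n'-1\geq n'$. On $(\PP^1)^{n'}$ the bundle $\cL(D^\bA)$ has multidegree $(\deg D_j^\bA-n'-1)_j$, so it has no higher cohomology. By \eqref{semi}, Lemma \ref{filtration} and Lemma \ref{numbers}(3),
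$$f_g(D)\leq\sum_\bA f_0(D^\bA)=\sum_\bA\chi_0(D^\bA)=\chi_g(D).$$

\smallskip
\noindent{\sf Case 2:} $J\neq\emptyset$.

We argue by induction on the size, and we may assume that $I=\{1,\dots,n\}$ and $n\in J$. Let $Y$ be obtained from a very general curve of genus $g'=g-m$ by creating $m$ nodes. The pairs $(J\setminus n,D^*)$, $(J,D^{(j)})$ and $(J,D^\bA)$ with $\cup\bA\neq\emptyset$ are $m$-admissible and have smaller size. So the proposition holds for them in genus $g'$. Combining \eqref{semi} with Lemmas \ref{filtration}, \ref{collision} and \ref{numbers}(3), we get
$$f_g(D)\leq\sum_\bA e_{g'}(J,D^\bA)=e_g(J,D).\qedhere$$
\end{proof}

\section{The cohomology of the diagonals}\label{diagonals}

Let $(J,D)$ be $m$-admissible and let $T\subset J$ have $q$ elements. Since $D_i\leq0$ for $i\in T$, the sheaf $\cL(D)$ is contained in $\omega^{\boxtimes T}\boxtimes\cL(D\setminus T)$. Taking the K\"unneth component $H^1(\omega)^{\otimes T}\otimes F(D\setminus T)$ and applying the trace, we obtain a map
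$$\tau_T:H^q(C^I,\cL(D))\to F(D\setminus T).$$
We will show that these maps account for all of the cohomology. The following lemma is used inside the induction.

\begin{Lemma}\label{span}
Let $(J,D)$ and $(J,D-2x)$ be $m$-admissible. Assume that $f_g=e_g$ for all $m$-admissible pairs of size at most $|I|+|J|$. If $P$ is a set of more than $|I|$ generic points, then $F(D)=\sum_{y\in P}F(D-y)$.
\end{Lemma}

\begin{proof}
We use induction on $n=|I|$, the case $n=0$ being trivial. Let $I=\{1,\dots,n\}$ and fix $u\in P$. Let $D^j$ be obtained from $D$ by subtracting $u$ from the first $j$ entries, and set $Q^j=(D^{j-1}\setminus j)-u$. By \eqref{restrict} there is a map $F(D^{j-1})\to F(Q^j)$ with kernel $F(D^j)$.

For $y\in P\setminus u$ this map sends $F(D^{j-1}-y)$ onto $F(Q^j-y)$. Indeed, its kernel there is $F(D^j-y)$, all three spaces have the expected dimension, and Lemma \ref{numbers}(1) applies. By induction the spaces $F(Q^j-y)$ span $F(Q^j)$. Hence $F(D^{j-1})\subset F(D^j)+\sum_yF(D-y)$ for all $j$. Since $D^0=D$ and $D^n=D-u$, the assertion follows.
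\end{proof}

\begin{Proposition}\label{cohomology}
If $(J,D)$ is $m$-admissible and $g\geq(|I|+|J|)\,m$, then $f_g(D)=e_g(J,D)$, and for every $q$ the map
$$(\tau_T):H^q(C^I,\cL(D))\longrightarrow\bigoplus_{T\subset J,\ |T|=q}F(D\setminus T)$$
is an isomorphism.
\end{Proposition}

\begin{proof}
We use induction on the size. There is nothing to prove for $I=\emptyset$.

\smallskip
\noindent{\sf Case 1:} $J=\emptyset$.

By \eqref{restrict} and induction, adding a generic point $x$ to one entry of $D$ does not change $H^q(\cL(D))$ for $q\geq2$. Hence $H^q(\cL(D))\cong H^q(\cL(D+tx))$ for all $t\geq 0$, and this group is zero for large $t$ by Serre vanishing. Then $h^1(\cL(D))=f_g(D)-\chi_g(D)$, which is zero by Proposition \ref{upper}.

\smallskip
\noindent{\sf Case 2:} $J\neq\emptyset$.

Fix $n\in J$ and set $J'=J\setminus n$ and $D'=D\setminus n$. Let $P$ be a sum of more than $m+|I|$ new distinct generic points, and set $D^+=D+P_{[n]}$. The residues in the variable $n$ give an exact sequence
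\begin{equation}\label{residues}
0\to\cL(D)\to\cL(D^+)\to\bigoplus_{y\in P}\cL(D'-y)\to0 .
\end{equation}
The induction hypothesis applies to $(J',D^+)$ and $(J',D'-y)$. It identifies the map induced on $H^q$ by the right arrow with the direct sum, over $T\subset J'$ with $|T|=q$, of the residue maps
$$r_T:F(D^+\setminus T)\to\bigoplus_{y\in P}F((D'\setminus T)-y).$$
The kernel of $r_T$ is $F(D\setminus T)$. Since $D_n\leq0$, the residue theorem shows that summation over $y$ induces a map $s_T:\coker r_T\to F(D'\setminus T)$. This map is surjective by Lemma \ref{span}. On the other hand, Lemma \ref{numbers}, Proposition \ref{upper} and induction give
\begin{align*}
\dim\coker r_T&=f_g(D\setminus T)-e_g(J',D\setminus T)\\
&\leq e_g(J,D\setminus T)-e_g(J',D\setminus T)=e_g(J',D'\setminus T)=f_g(D'\setminus T).
\end{align*}
So equality holds and $s_T$ is bijective. For $T=\emptyset$ we get $f_g(D)=e_g(J,D)$.

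The long exact sequence of \eqref{residues} now reads
$$0\to\bigoplus_{|T|=q-1}\coker r_T\to H^q(\cL(D))\to\bigoplus_{|T|=q}F(D\setminus T)\to0,$$
with $T\subset J'$ in both sums. The right arrow is given by the maps $\tau_T$. The trace of the class in $H^1(\omega)$ defined by a polar part is the sum of its residues. Hence the maps $\tau_{T\cup n}$ restrict on the left term to $\bigoplus\pm s_T$, which is an isomorphism. This completes the proof.
\end{proof}

We transfer the result to the symmetric products. Let $N\geq1$, let $\xi$ be an effective generic divisor, and assume
\begin{equation}\label{genus}
g\geq 2N(3N+\deg\xi-1).
\end{equation}
Set $L=\omega(-\xi)$. By Theorem \ref{basic}(3), one has $h^1(L(-\eta))=1$ for every effective divisor $\eta$ of degree $j\leq N$. So $V$ generates $E_j$, and the trace identifies $R^1\pi_*L(-\Xi)$ with $\cO_{C_j}$. Let $x$ be a generic point, possibly in the support of $\xi$, and set
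$$\cA_j=T_j(L(-x))(-2\delta).$$
This is the sheaf of symmetric sections of $L(-x)^{\boxtimes j}$ that vanish on the diagonals. There are inclusions $\sigma^*K_j\subset K_{j-1}\boxtimes\cO$ and $\sigma^*\cA_j\subset\cA_{j-1}\boxtimes\omega$. Together with the trace they define a map
$$t:H^1(C_j,\wedge^dK_j\otimes\cA_j)\to H^0(C_{j-1},\wedge^dK_{j-1}\otimes\cA_{j-1}).$$

\begin{Corollary}\label{symmetric}
Assume \eqref{genus} and let $j\geq1$, $d\geq 0$ and $j+d\leq N$. Then $t$ is an isomorphism and $H^q(C_j,\wedge^dK_j\otimes\cA_j)=0$ for $q\geq2$.
\end{Corollary}

\begin{proof}
Let $D$ have $j$ entries equal to $-\xi-x$, followed by $d$ entries equal to $-\xi$, and let $J=I$. Proposition \ref{cohomology} applies with $m=3N+\deg\xi-1$. Let $H^q_{j,d}$ be the part of $H^q(\cL(D))$ that is symmetric in the first $j$ variables and alternating in the last $d$. Set $F_{j,d}=H^0_{j,d}$, and $F_{j,d}=0$ if an index is negative.

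Permutations of $T$ act on $H^1(\omega)^{\otimes T}$ by the sign. So only the sets $T$ that contain at most one of the first $j$ indices contribute, and
$$H^q_{j,d}=\bigoplus_{u\in\{0,1\},\ v\geq0,\ u+v=q}F_{j-u,\,d-v}.$$
The trace in the last variable gives a map $H^q_{j,d}\to H^{q-1}_{j,d-1}$. It kills the summands with $v=0$ and maps the sum of the others isomorphically onto $H^{q-1}_{j,d-1}$.

Let $\cP_d$ be the alternating summand of the $d$-th derived tensor power of $R\pi_*L(-\Xi)$, with $\cP_{-1}=0$. An alternating section vanishes automatically on the diagonals among the last $d$ variables. Hence, by the K\"unneth formula, $H^q_{j,d}=H^q(C_j,\cP_d\otimes\cA_j)$. The $v$-th cohomology sheaf of $\cP_d$ is $\wedge^{d-v}K_j$ for $0\leq v\leq d$. The trace in the last variable gives a map $\cP_d\to\cP_{d-1}[-1]$, which is an isomorphism on cohomology sheaves in degrees $v\geq1$. So there is an exact triangle
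$$\wedge^dK_j\to\cP_d\to\cP_{d-1}[-1].$$
It follows that $H^q(C_j,\wedge^dK_j\otimes\cA_j)$ is the sum of the summands with $v=0$. This is $F_{j,d}$ for $q=0$, it is $F_{j-1,d}$ for $q=1$, and it is zero for $q\geq2$. For $q=1$ the identification is given by $\tau_{\{j\}}$, which agrees with $t$ up to sign.
\end{proof}

\section{The coordinate ring}\label{ring}

We keep the notation $L=\omega(-\xi)$ and $\cA_j$, and we set $N=2k+p+1$. Consider
$$\cM_j=R\Gamma(X_j,\cA_j),\qquad M_j=M_j(L)=H^0(\cM_j)=\bigoplus_{d\geq0}H^0(C_j,S^dE_j\otimes\cA_j).$$
Pulling back along $\rho:X_{j-1}\times C\to X_j$ and applying the trace gives a morphism $\cM_j\to\cM_{j-1}[-1]$ of complexes of graded $S$-modules. Under \eqref{tor} it induces the maps $t$ of Corollary \ref{symmetric}.

\begin{Proposition}\label{module}
Assume \eqref{genus}. Then $\Tor_i(M_k)_d=0$ for $i\leq p$ and $d\neq i$. Moreover $M_k$ is Cohen-Macaulay of dimension $2k$, and the top non-zero degree of $H^{2k}_\mm(M_k)$ is $0$.
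\end{Proposition}

\begin{proof}
We first prove the following statements by induction on $j\leq k$:
\begin{enumerate}
\item[(i)] for $j\geq1$ there is an exact triangle $M_j\to\cM_j\to M_{j-1}[-1]$;
\item[(ii)] for $d\leq N-j$ the map $\Tor_d(M_j)_d\to\Tor_d(\cM_j)_d$ is bijective;
\item[(iii)] $\Tor_i(M_j)_d=0$ for $i\neq d$, provided that $d\leq N-j$ or $i<N-2j$.
\end{enumerate}
They are clear for $\cM_0=M_0=\CC$. Let $j\geq1$. By \eqref{tor}, the group $\Tor_i(\cM_j)_d$ vanishes unless $0\leq d-i\leq j$. By Corollary \ref{symmetric}, for $d\leq N-j$ it vanishes unless $i\in\{d,d-1\}$. In particular $\Tor_i(\cM_j)=0$ for $i\leq-2$. By Nakayama's lemma, $\cM_j$ has no cohomology in degrees $\geq2$. Hence the morphism $\cM_j\to\cM_{j-1}[-1]$ factors through $M_{j-1}[-1]$. Complete it to a triangle $\cN\to\cM_j\to M_{j-1}[-1]$ and consider the exact sequence
$$\Tor_{i+1}(\cM_j)_d\to\Tor_{i+2}(M_{j-1})_d\to\Tor_i(\cN)_d\to\Tor_i(\cM_j)_d\to\Tor_{i+1}(M_{j-1})_d.$$

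Let $d\leq N-j$. By Corollary \ref{symmetric} and (ii) for $j-1$, the map $\Tor_{d-1}(\cM_j)_d\to\Tor_d(M_{j-1})_d$ is bijective. By (iii), the other groups $\Tor_\bullet(M_{j-1})_d$ vanish. So $\Tor_i(\cN)_d=0$ for $i\neq d$, and $\Tor_d(\cN)_d\cong\Tor_d(\cM_j)_d$.

Let $d>N-j$ and $i<N-2j$. Then $d-i\geq j+2$, so $\Tor_i(\cM_j)_d=0$. Also $i+2<N-2(j-1)$ and $d\neq i+2$, so $\Tor_{i+2}(M_{j-1})_d=0$ by (iii). Thus $\Tor_i(\cN)_d=0$.

Since $N>2j$, it follows that $\Tor_i(\cN)=0$ for all $i<0$. So $\cN$ has no cohomology in positive degrees, and therefore $\cN=M_j$. This proves (i), (ii) and (iii). The first assertion of the proposition is (iii) for $j=k$.

The preimage of the origin in $X_j$ is the zero section. Hence
$$H^i_\mm(\cM_j)=\bigoplus_{d\geq0}H^{i-j}\big(C_j,S^dE_j^*\otimes\det E_j^*\otimes\cA_j\big),$$
with the $d$-th summand in degree $-j-d$. By Theorem \ref{basic}(1) this summand is Serre dual to $H^{2j-i}(C_j,S^dE_j\otimes T_j(\omega(x)))$. By Lemma \ref{nadel} we get $H^i_\mm(\cM_j)=0$ for $i\neq2j$. Now (i) and induction show that $H^i_\mm(M_j)=0$ for $i\neq2j$, and they give an exact sequence
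$$0\to H^{2j-2}_\mm(M_{j-1})\to H^{2j}_\mm(M_j)\to H^{2j}_\mm(\cM_j)\to0 .$$
The right term lives in negative degrees for $j\geq1$, and $M_0=\CC$. This proves the remaining assertions.
\end{proof}

Next we identify $M_k$ with an ideal. Set $L'=L(-x)$ and choose $s\in V$ that does not vanish at $x$, so that $S=\Sym H^0(L')[s]$. Let $X'\subset X_k(L)$ be the preimage of $x+C_{k-1}$, and let
$$\fa(L)=H^0\big(X_k(L),T_k(\cO(-x))\big)\subset B_k(L)$$
be the ideal of the functions that vanish on $X'$.

\begin{Lemma}\label{sequences}
Let $k\geq1$ and assume \eqref{genus}. Then $\fa(L)\cong M_k(L)(-k)$, and $\fa(L)_k$ lies in the image of $S$. Moreover there are exact sequences of graded $S$-modules
\begin{gather}
0\to\fa(L)\to B_k(L)\to B_{k-1}(L')[s],\label{first}\\
0\to\fa(L')[s](-1)\to B_k(L')[s]\to B_k(L).\label{second}
\end{gather}
\end{Lemma}

\begin{proof}
Let $h\in\fa(L)$. The function $\rho^*h$ on $X_{k-1}\times C$ is constant along $C$ and vanishes on $X_{k-1}\times\{x\}$. So it is zero, and $h$ vanishes on $Z$. By Lemma \ref{resultant} the ideal of $Z+X'$ is $\cA_k$, generated in degree $k$. This gives the isomorphism.

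Suppose that $h$ has degree $k$. Pull it back along the dominant map $X_1^k\to X_k$ that sends $(y_i,\lambda_i)_i$ to $(\sum y_i,\sum\lambda_i)$. If some $\lambda_i$ is zero, or if two of the $y_i$ coincide, the image point lies in $Z$. Hence the pullback is multilinear in the $\lambda_i$, and it is given by a symmetric tensor $\phi\in V^{\otimes k}$ that vanishes on the diagonals of $C^k$. The form $\lambda\mapsto\phi(\lambda,\dots,\lambda)/k!$ in $S_k$ has the same pullback, so it maps to $h$.

The section $s$ splits the restriction of $E_k(L)$ to $x+C_{k-1}$ as $E_{k-1}(L')\oplus\cO$. Thus $X'=X_{k-1}(L')\times\mathbb{A}^1$, which gives \eqref{first}. The section $s$ also defines a surjection $E_k(L')\oplus\cO\to E_k(L)$. By Theorem \ref{basic}(1) its kernel is the line bundle $T_k(\cO(-x))$. Taking symmetric algebras and global sections gives \eqref{second}.
\end{proof}

We can now prove the main result, together with its analog for the projections of the canonical curve from generic points.

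\begin{Proposition}\label{final}
Let $k,p\geq0$ and $N=2k+p+1$. Let $\xi$ be an effective generic divisor with $g\geq2N(3N+\deg\xi)$, and let $L=\omega(-\xi)$. Then:
\begin{enumerate}
\item the map $S\to B_k(L)$ is surjective;
\item $\Tor_i(B_k(L))_d=0$ for $i\leq p$ and $d>i+k$;
\item $B_k(L)$ is Cohen-Macaulay of dimension $2k$, with $a$-invariant $k$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We use induction on $k$. For $k=0$ one has $B_0(L)=\CC$. Let $k\geq1$ and fix a generic point $x$. Condition \eqref{genus} holds for both $\xi$ and $\xi+x$. By Proposition \ref{module} and Lemma \ref{sequences}, the ideals $\fa(L)$ and $\fa(L')$ are Cohen-Macaulay modules of dimension $2k$, generated in degree $k$, with linear resolutions up to homological degree $p$. The induction hypothesis applies to $B_{k-1}(L(-x))$ and $B_{k-1}(L(-2x))$.

Consider \eqref{first}. By induction $S$ maps onto the right term, and by Lemma \ref{sequences} the image of $S$ contains the generators of the left term. This proves (1) and shows that \eqref{first} is a short exact sequence. The $S$-module $B_{k-1}(L')[s]$ has the same Betti numbers as $B_{k-1}(L')$ has over $\Sym H^0(L')$. So (2) follows from the long exact sequence of $\Tor$.

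The same argument shows that the sequence \eqref{first} for $L'$ is short exact. Its outer terms have depths $2k$ and $2k-1$, so $B_k(L')$ has depth at least $2k-1$. Now consider \eqref{second}, which is short exact by (1). Its left term has depth $2k+1$ and its middle term has depth at least $2k$. Hence $B_k(L)$ has depth at least $2k$. It is a domain with a non-zero ideal of dimension $2k$ as a module, so it is Cohen-Macaulay of dimension $2k$.

Finally, \eqref{first} gives an exact sequence
$$0\to H^{2k-1}_\mm(B_{k-1}(L')[s])\to H^{2k}_\mm(\fa(L))\to H^{2k}_\mm(B_k(L))\to0 .$$
The top non-zero degree is $k-2$ for the left term, by induction, and it is $k$ for the middle term, by Proposition \ref{module}. So the $a$-invariant of $B_k(L)$ is $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be very general and apply Proposition \ref{final} with $\xi=0$. Then $R_k=B_k(\omega)$ is a normal Cohen-Macaulay domain of dimension $2k$ and $a$-invariant $k$, and hence of regularity $3k$. A form of degree at most $k$ that vanishes on $\Sigma_k$ is zero, because its complete polarization vanishes on all tuples of points of $C$, and $C$ spans $\PP^{g-1}$. So $\beta_{ij}(R_k)=0$ for $i\geq1$ and $j<i+k$, and Proposition \ref{final}(2) gives (3). Normality and the Betti numbers spread out from the geometric generic point of the moduli space to a dense open subset. Hence the conclusions hold for a general curve.
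\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} E. Arbarello, A. Bruno, E. Sernesi, \emph{On hyperplane sections of K3 surfaces}, Algebr. Geom. 4 (2017), 562--596.

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths, J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Springer, 1985.

\bibitem{Bertram} A. Bertram, \emph{Moduli of rank-2 vector bundles, theta divisors, and the geometry of curves in projective space}, J. Differential Geom. 35 (1992), 429--469.

\bibitem{BH} H.-C. Graf v. Bothmer, K. Hulek, \emph{Geometric syzygies of elliptic normal curves and their secant varieties}, Manuscripta Math. 113 (2004), 35--68.

\bibitem{CLPS} D. Choi, J. Lacini, J. Park, J. Sheridan, \emph{Singularities and syzygies of secant varieties of smooth projective varieties}, arXiv:2502.19703.

\bibitem{ENP} L. Ein, W. Niu, J. Park, \emph{Singularities and syzygies of secant varieties of nonsingular projective curves}, Invent. Math. 222 (2020), 615--665.

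\bibitem{ENP2} L. Ein, W. Niu, J. Park, \emph{Some local and global properties of secant varieties of nonsingular projective curves}, arXiv:2604.26054.

\bibitem{Green} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.

\bibitem{Hirschowitz} A. Hirschowitz, \emph{La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables}, Manuscripta Math. 50 (1985), 337--388.

\bibitem{Lazarsfeld} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{Ran} Z. Ran, \emph{Geometry on nodal curves}, Compos. Math. 141 (2005), 1191--1212.

\bibitem{SV} J. Sidman, P. Vermeire, \emph{Syzygies of the secant variety of a curve}, Algebra Number Theory 3 (2009), 445--465.

\bibitem{Ullery} B. Ullery, \emph{On the normality of secant varieties}, Adv. Math. 288 (2016), 631--647.

\bibitem{Voisin1} C. Voisin, \emph{Green's generic syzygy conjecture for curves of even genus lying on a K3 surface}, J. Eur. Math. Soc. 4 (2002), 363--404.

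\bibitem{Voisin2} C. Voisin, \emph{Green's canonical syzygy conjecture for generic curves of odd genus}, Compos. Math. 141 (2005), 1163--1190.

\bibitem{Wahl} J. Wahl, \emph{On cohomology of the square of an ideal sheaf}, J. Algebraic Geom. 6 (1997), 481--511.

\bibitem{Weyman} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
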